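\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=2.8cm]{geometry}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\B}{\mathbb{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\ve}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}

\title{Cube homology and coloured poset homology:\\ a proof by recolouring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Everitt and Turner that Khovanov's
cube complex computes the homology of a coloured Boolean lattice. It uses only
the long exact homology sequence and the five lemma. We deduce that their
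comparison map is a homotopy equivalence for every colouring.
\end{abstract}

\section*{Introduction}

A commutative cube of modules, or \emph{coloured Boolean lattice} $(\B,\FF)$,
has two kinds of homology. One comes from Khovanov's cube complex \cite{Kh},
which has a summand for each element of $\B$. The other comes from a much larger
complex, with a summand for each increasing sequence. Everitt and Turner
\cite{ET09} showed that an explicit chain map $\phi$ identifies the two. Their
proof rests on a long exact sequence for glued posets, which they establish with
a spectral sequence.

Later proofs of this result and its variants take two further routes. The
cellular route \cite{ET15}, \cite[\S4]{CO}, \cite[Theorem 4]{ET19} filters the
large complex by rank, computes the homology of the layers by recognising open
intervals of $\B$ as spheres, and identifies the resulting differential with
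Khovanov's. The other route \cite[\S1]{ET14} interprets both homologies as derived
functors, by way of projective resolutions in a category of presheaves. Can one
do without both the calculation and the machinery?

It turns out that one can, by keeping the lattice fixed and varying the
colouring. At a lowest element $x$ where $\FF$ is non-zero, it has a quotient
concentrated at $x$. The colouring that is constant with value $\FF(x)$ on the
interval $[x,1]$ has the very same quotient, and for this colouring the theorem is
easy. Two applications of the five lemma carry the theorem from the constant
colouring to the quotient, and from there to $\FF$.

The ingredients have precedents. Testing a natural map on objects like these
constant colourings is the idea of acyclic models \cite{EM}, and induction on
supports is the standard method of d\'evissage. Closest to our argument is the
observation in \cite[\S2.2]{ET15} and \cite[Proposition 3.2]{CO} that the layer at
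$x$ of the large complex depends only on the module $\FF(x)$. There it is the
first step in computing the homology of that layer. We apply it to both complexes
and to $\phi$ at once, and then no layer has to be computed and no differential
identified.

Section 1 recalls the cube complex $\KK_*$, with homology $H^\diamond_*$, the
complex $\cS_*$, with homology $H_*$, and its subcomplex $\CC_*$. Section 2
contains two lemmas, and Section 3 the induction. No result of the papers above
is assumed. In particular the same induction shows that $\CC_*$ and $\cS_*$ have
the same homology, which is a separate step in \cite{ET09}. The outcome, Theorem
\ref{thm:main} in \S\ref{section:main}, is

\begin{maintheorem}[Everitt--Turner]
For every colouring $\FF$ of a finite Boolean lattice $\B$, the map
$\phi\colon\KK_*(\B,\FF)\to\CC_*(\B,\FF)$ is a quasi-isomorphism, and it induces
$H_n^\diamond(\B,\FF)\cong H_n(\B,\FF)$ for all $n$.
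\end{maintheorem}

\section{Coloured Boolean lattices and their complexes}

Everything in this section is taken from \cite{ET09}, with small changes of
notation. Fix a commutative ring $R$ with unit. Let $\B$ be the lattice of subsets
of $\{a_1,\ldots,a_r\}$ under inclusion, and write $1$ for the whole set. A
\emph{colouring} is a covariant functor $\FF$ from $\B$ to $R$-modules, with
structure maps $\FF_x^y\colon\FF(x)\to\FF(y)$ for $x\leq y$. As $\B$ never
changes, we drop it from the notation for the complexes.

\subsubsection*{The cube complex.}
If $y=x\cup\{a_\ell\}$ with $a_\ell\notin x$, write $x<_cy$ and put
$\ve(x,y)=(-1)^j$, where $j$ is the number of $a_i\in x$ with $i<\ell$. Adding two
atoms in the two possible orders gives opposite products of signs:
\begin{equation}\label{eq:square}
\ve(x,y)\,\ve(y,z)=-\ve(x,y')\,\ve(y',z)
\qquad(x<_cy<_cz,\quad x<_cy'<_cz,\quad y\neq y').
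\end{equation}
Let $\KK_k(\FF)=\bigoplus_{|x|=r-k}\FF(x)$, and write $\lambda e_x$ for the element
$\lambda$ of the summand $\FF(x)$. The differential is
$$
d(\lambda e_x)=\sum_{y:\,x<_cy}\ve(x,y)\,\FF_x^y(\lambda)\,e_y,
$$
which squares to zero by (\ref{eq:square}). The homology is $H_*^\diamond(\B,\FF)$.

\subsubsection*{The complexes of sequences.}
For $k\geq0$ let $\cS_k(\FF)=\bigoplus_\x\FF(x_1)$, where $\x=x_1\cdots x_{k+1}$
runs over the sequences
$$
x_1\leq\cdots\leq x_k<x_{k+1}=1.
$$
In \cite{ET09} the final $1$ is left unwritten; keeping it makes
$\cS_0(\FF)=\FF(1)$ part of the general pattern. For $k\geq1$ put
$$
d(\lambda\x)=\FF_{x_1}^{x_2}(\lambda)\,x_2\cdots x_{k+1}
+\sum_{i=2}^k(-1)^{i-1}\lambda\,x_1\cdots\widehat{x}_i\cdots x_{k+1}.
$$
Deleting two entries in the two possible orders gives terms that cancel, so
$d^2=0$. The homology is the \emph{coloured poset homology} $H_*(\B,\FF)$. The
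summands indexed by strictly increasing sequences form a subcomplex $\CC_*(\FF)$,
whose inclusion we call $\iota$.

\subsubsection*{The comparison map.}
A sequence $\x$ is \emph{saturated} if $x_i<_cx_{i+1}$ for all $i$, and then we put
$\ve_\x=\prod_i\ve(x_i,x_{i+1})$. Define $\phi\colon\KK_k(\FF)\to\CC_k(\FF)$ by
$$
\phi(\lambda e_x)=\sum_\x\ve_\x\,\lambda\x,
$$
where $\x$ runs over the saturated sequences from $x$ to $1$. In degree $0$ this is
the identity of $\FF(1)$.

\begin{lemma}\label{lemma:chain}
We have $d\phi=\phi d$.
\end{lemma}

\begin{proof}
Expand $d\phi(\lambda e_x)$, where $\lambda e_x$ has degree $k\geq1$. For
$2\leq i\leq k$ there are exactly two elements strictly between the entries
$x_{i-1}$ and $x_{i+1}$ of a saturated sequence. Exchanging one for the other
reverses $\ve_\x$, by (\ref{eq:square}), so the terms in which $x_i$ is deleted
cancel in pairs. The terms in which $x_1$ is deleted, grouped according to
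$y=x_2$, add up to
$\sum_y\ve(x,y)\,\phi(\FF_x^y(\lambda)e_y)=\phi d(\lambda e_x)$.
\end{proof}

\section{Subcolourings and interval colourings}

Call a colouring $\FF$ \emph{good} if both of the chain maps
$$
\KK_*(\FF)\stackrel{\phi}{\longrightarrow}\CC_*(\FF)
\stackrel{\iota}{\longrightarrow}\cS_*(\FF)
$$
are quasi-isomorphisms, that is, induce isomorphisms in homology. We need a way to
make new good colourings from old ones, and a supply with which to start.

A \emph{subcolouring} $\FF'\subseteq\FF$ is a family of submodules
$\FF'(x)\subseteq\FF(x)$ preserved by the structure maps. The modules
$\FF(x)/\FF'(x)$ then form a quotient colouring $\FF/\FF'$.

\begin{lemma}\label{lemma:two}
If two of $\FF'$, $\FF$ and $\FF/\FF'$ are good, then so is the third.
\end{lemma}

\begin{proof}
The chain modules are direct sums of values of the colouring, and $d$ and $\phi$
are signed sums of structure maps and identities. Hence
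$$
\begin{CD}
0@>>>\KK_*(\FF')@>>>\KK_*(\FF)@>>>\KK_*(\FF/\FF')@>>>0\\
@.@VV{\phi}V@VV{\phi}V@VV{\phi}V@.\\
0@>>>\CC_*(\FF')@>>>\CC_*(\FF)@>>>\CC_*(\FF/\FF')@>>>0
\end{CD}
$$
is a commutative diagram of complexes with exact rows. Apply the five lemma to the
induced map of long exact homology sequences \cite[\S1.3]{We}. The same argument
applies to $\iota$.
\end{proof}

For $x\in\B$ and an $R$-module $A$, the \emph{interval colouring} $A_x$ has value
$A$ at every $y\geq x$, with identity maps between these copies, and value $0$
elsewhere. These are the covariant versions of the Yoneda presheaves of
\cite[\S1.1]{ET15}.

\begin{lemma}\label{lemma:interval}
Every interval colouring $A_x$ is good.
\end{lemma}

\begin{proof}
If $x=1$, then all three complexes consist of $A$ in degree $0$, and $\phi$ and
$\iota$ are the identity. For $x\neq1$ we show that all three have zero homology.

A complex has zero homology if it splits as a graded module into $U\oplus V$, with
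the component $U\to V$ of $d$ bijective. Indeed, surjectivity allows us to move any
cycle into $U$ by subtracting a boundary, and by injectivity a cycle in $U$ is zero.

For $\KK_*(A_x)$ choose an atom $a\notin x$. Let $U$ consist of the summands indexed
by the $y\geq x$ with $a\notin y$, and $V$ of those with $a\in y$. The component
$U\to V$ is the bijection $\lambda e_y\mapsto\pm\lambda e_{y\cup\{a\}}$.

For $\cS_*(A_x)$ only the sequences with $x_1\geq x$ contribute. Each is uniquely
$x^m\mathbf{y}$, meaning $m\geq0$ copies of $x$ followed by a sequence $\mathbf{y}$ of
elements $>x$ ending in $1$. Let $U$ consist of the summands with $m$ odd, and $V$
of those with $m$ even. Only the deletion of a copy of $x$ changes $m$, and for
odd $m$ these deletions have total coefficient $1-1+\cdots+1=1$. So the component
$U\to V$ is the bijection $\lambda x^m\mathbf{y}\mapsto\lambda x^{m-1}\mathbf{y}$. For
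$\CC_*(A_x)$ the argument is the same, with $m\in\{0,1\}$.
\end{proof}

\section{The quasi-isomorphism}\label{section:main}

The Main Theorem follows from the next statement, the isomorphism
$H_n^\diamond(\B,\FF)\to H_n(\B,\FF)$ being the one induced by $\iota\phi$.

\begin{theorem}\label{thm:main}
Every colouring of $\B$ is good.
\end{theorem}

\begin{proof}
List the elements of $\B$ as $z_1,\ldots,z_{2^r}$ in order of non-increasing size.
We show by induction on $n$ that every colouring $\FF$ vanishing outside
$\{z_1,\ldots,z_n\}$ is good. For $n=0$ all the complexes are zero.

Let $n\geq1$, and put $x=z_n$, $A=\FF(x)$ and $\GG=A_x$. The elements above $x$ come
before it in the list, so $\GG$ also vanishes outside $\{z_1,\ldots,z_n\}$. The
elements below $x$ come after it, so $\FF$ and $\GG$ both vanish at every $y<x$.
Replacing the value at $x$ by $0$ therefore gives subcolourings $\FF'\subseteq\FF$
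and $\GG'\subseteq\GG$, and these are good by induction. Moreover
$$
\FF/\FF'=\GG/\GG',
$$
since each has value $A$ at $x$ and $0$ elsewhere.

Now $\GG$ is good by Lemma \ref{lemma:interval}. By Lemma \ref{lemma:two} applied to
$\GG'\subseteq\GG$, the common quotient is good. By Lemma \ref{lemma:two} applied
to $\FF'\subseteq\FF$, so is $\FF$.
\end{proof}

This completes the proof of the Main Theorem. Notice that the homology of spheres,
which the cellular proofs take as input, is here a consequence. For $r\geq2$ and
the colouring with value $A$ at $\varnothing$ and $0$ elsewhere, the theorem says
that the order complex of $\B\setminus\{\varnothing,1\}$ has reduced homology $A$
in degree $r-2$ and none in other degrees.

In \cite[\S5]{ET09} the map $\phi$ is shown to be a homotopy equivalence when all
the modules $\FF(x)$ are projective. One more change of colouring removes this
hypothesis.

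\begin{corollary}
For every colouring $\FF$, the map $\phi\colon\KK_*(\FF)\to\CC_*(\FF)$ is a chain
homotopy equivalence.
\end{corollary}

\begin{proof}
Let $E_*$ be the mapping cone of $\phi$, so that
$E_n=\KK_{n-1}(\FF)\oplus\CC_n(\FF)$ and $d(u,v)=(-du,\phi u+dv)$. All our direct
sums are finite, so for any module $M$ the complex $\Hom_R(M,E_*)$ is the mapping
cone of $\phi$ for the colouring $y\mapsto\Hom_R(M,\FF(y))$. It has zero homology
by Theorem \ref{thm:main}.

Take $M$ to be the module $Z_n$ of cycles in $E_n$. The inclusion $Z_n\to E_n$ is a
cycle of $\Hom_R(Z_n,E_*)$, so it equals $ds_n$ for some $s_n\colon Z_n\to E_{n+1}$.
Then $\id-s_{n-1}d$ maps $E_n$ into $Z_n$, and the maps $h_n=s_n(\id-s_{n-1}d)$
satisfy $dh+hd=\id$. Let $\alpha$, $\psi$ and $\beta$ be the components
$\KK\to\KK$, $\CC\to\KK$ and $\CC\to\CC$ of $h$. The corresponding components of
$dh+hd=\id$ read
$$
\psi\phi-\id=d\alpha+\alpha d,\qquad d\psi=\psi d,\qquad
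\id-\phi\psi=d\beta+\beta d,
$$
so $\psi$ is a homotopy inverse of $\phi$.
\end{proof}

\end{document}
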